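\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Colliding solitons without modulation]
{Colliding solitons for the nonlinear Schr\"odinger equation:
a proof without modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abou Salem, Fr\"ohlich and Sigal
on the collision of two fast solitons in a slowly varying potential. We
compare the solution with two solitons that follow the classical
trajectories exactly. Gauge invariance then reduces the theorem to one
Gronwall estimate in $L^2$. No additional hypothesis is needed, the error
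bound improves, and the orbital stability assumption is not used.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns two solitons of the nonlinear Schr\"odinger equation
that meet with a large relative velocity $v_0$, in a potential that varies
on a long scale $h^{-1}$. Abou Salem, Fr\"ohlich and Sigal \cite{AFS}
proved, for a class of local and nonlocal nonlinearities in any dimension,
that the solution stays close in $L^2$ to a pair of classically moving
solitons for times of order $\min(\log|v_0|,|\log h|)$. We prove their
theorem, in a sharper form, by a direct computation.

The proof in \cite{AFS} uses modulation theory. It inverts the symplectic
form on a two-soliton manifold by means of oscillatory integral estimates,
and projects the solution onto that manifold with the implicit function
theorem. It then derives equations for the $4N+4$ parameters from the zero
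modes of the linearized operator, and feeds these into the conservation of
charge. None of these steps is needed below. We do keep two ideas from
\cite{AFS}: the error is measured in $L^2$, and the interaction is
integrated in time by using the separation of the solitons as the variable.

Comparison with an explicit approximate solution is a familiar method. It
underlies the theory of coherent states \cite{He,Ha}. Carles and
Fermanian-Kammerer \cite{CF} used it, with Strichartz estimates, to prove a
superposition principle for semiclassical wave packets with a power
nonlinearity. Closest in structure to our argument is the version of Carles
and Dong \cite{CD} for the logarithmic nonlinearity, where the $L^2$
estimate is closed by an inequality of Cazenave and Haraux
\cite[Lemma 1.1.1]{CH}. Lemma \ref{lm:gauge} below is an analogue of that
inequality for an abstract nonlinearity. For fast solitons that move apart,
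C\^ote and Le Coz \cite{CL} obtained $L^2$ bounds without modulation or
spectral information; see also \cite{LLT}. Giving up a small power of the
speed to reach logarithmic times is a device found in \cite{HMZ}. These
works treat other equations or regimes, and we use no result from them or
from \cite{AFS}. Our contribution is to show, in Lemmas \ref{lm:gauge} and
\ref{lm:interaction}, that the abstract hypotheses of \cite{AFS} suffice
for the direct method.

\subsection{Description of the problem}

The equation, posed on $\bbR^N$ with $N\ge1$, is
\begin{equation}\label{eq:NLS}
i\partial_t\psi=(-\Delta+V_h)\psi-f(\psi),\qquad V_h(x,t)=V(hx,t),
\end{equation}
where $V$ is real and $f:H^1\to H^{-1}$. For $a,v\in\bbR^N$ and
$\gamma\in\bbR$, put
\[
(T_{av\gamma}\phi)(x)=e^{i\gamma+\frac i2v\cdot(x-a)}\phi(x-a).
\]
The following hypotheses are contained in those of \cite{AFS}, and carry
the same labels. Examples are discussed in \cite[Remark 1]{AFS}.

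\begin{itemize}
\item[(A1)] {\it Well-posedness.} Each datum in $H^1$ gives a solution
$\psi\in C([0,\infty);H^1)$ of \eqref{eq:NLS}.

\item[(A2)] {\it Symmetries.} $f=F'$, where $F\in C^3(H^1;\bbR)$ and
$F(T_{av\gamma}\phi)=F(\phi)$ for all $a,v,\gamma,\phi$.

\item[(A3)] {\it Solitons.} For $\mu$ in an interval $I$ there is a
positive, exponentially decaying $\eta_\mu\in C^2\cap H^1$ with
$(-\Delta+\mu)\eta_\mu=f(\eta_\mu)$. We call $T_{av\gamma}\eta_\mu$ a
soliton with center $a$ and frequency $\mu$.

\item[(A4)] {\it Localization.} For $\mu,\nu\in I$ there are $C,\xi>0$
such that, for every soliton $z=T_{av\gamma}\eta_\nu$ and for
$X=1,x,\partial_x$,
\begin{align}
\|(f'(\eta_\mu+z)-f'(\eta_\mu))X\eta_\mu\|_{L^2}&\le Ce^{-\xi|a|},
\label{eq:A4a}\\
\|(f(\eta_\mu+z)-f(\eta_\mu))X\eta_\mu\|_{L^1}&\le Ce^{-\xi|a|}.
\label{eq:A4b}
\end{align}

\item[(A5)] {\it Quadratic remainder.} Let
$Q(u,w)=f(u+w)-f(u)-f'(u)w$. If $g\in L^p$ for all $p\ge1$, if $u$ is a
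finite sum of solitons, and if $w\in H^1$ with $\|w\|_{L^2}\le1$, then
\[
|\la Q(u,w),g\ra|\le C\|w\|_{L^2}^2,
\]
with $C$ depending only on $g$ and the frequencies of the solitons.

\item[(A6)] {\it Potential.} $V\in W^{1,\infty}(\bbR;C^2(\bbR^N))$.
\end{itemize}

Three conventions are implicit in \cite{AFS}, are used in the proofs
there, and are used here. The space $C^2$ carries the supremum norm of the
derivatives up to order two. The constants in (A4) are uniform in the phase
$\gamma$, as well as in $a$ and $v$. Finally $\eta_\mu\in H^2$, since
\eqref{eq:A4a} applies to $\partial_x\eta_\mu$ an operator defined on
$H^1$.

Fix $\mu_1,\mu_2\in I$. The initial condition is
\begin{equation}\label{eq:data}
\psi(x,0)=\sum_{j=1}^2e^{\frac i2\wt v_j\cdot x}\eta_{\mu_j}(x-\wt a_j)
+\wt w(x),\qquad \wt w\in H^1,
\end{equation}
with relative velocity $v_0=\wt v_1-\wt v_2\ne0$.

\subsection{Main result}

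For $j=1,2$, let $(a_j,v_j,\gamma_j)$ solve the classical equations
\begin{equation}\label{eq:ODE}
\begin{gathered}
\dot a_j=v_j,\qquad \dot v_j=-2\nabla V_h(a_j,t),\\
\dot\gamma_j=\mu_j+\tfrac14|v_j|^2-V_h(a_j,t),\qquad \dot\mu_j=0,
\end{gathered}
\end{equation}
with initial values $(\wt a_j,\wt v_j,\frac12\wt v_j\cdot\wt a_j)$. By
(A6), $\nabla V_h$ is bounded, continuous, and uniformly Lipschitz in $x$,
so there is a unique global $C^1$ solution. Define the fluctuation $w$ by
\begin{equation}\label{eq:dec}
\psi(x,t)=\sum_{j=1}^2e^{i\gamma_j+\frac i2v_j\cdot(x-a_j)}
\eta_{\mu_j}(x-a_j)+w(x,t).
\end{equation}
Then $w(0)=\wt w$.

\begin{theorem}\label{th:main}
Assume (A1)--(A6). There are $C_1,K>0$, depending only on
$N,f,V,\mu_1,\mu_2$, such that for all $h\ge0$, all data \eqref{eq:data}
and all $t\ge0$,
\begin{equation}\label{eq:main}
\|w(t)\|_{L^2}\le C_1e^{Kt}\big(\|\wt w\|_{L^2}+h^2+|v_0|^{-1}\big).
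\end{equation}
\end{theorem}

\begin{corollary}[Theorem 1 of \cite{AFS}]\label{co:AFS}
Assume in addition that $|v_0|\ge1$, $h\le1$ and
$\|\wt w\|_{L^2}^2\le C_0|v_0|^{-1}$. There are $C,C'>0$, independent of
$v_0$, $h$ and $\alpha$, such that for every $\alpha\in(0,1)$ the
decomposition \eqref{eq:dec} satisfies
\[
\sup_{0\le t<\tau_\alpha}\|w(t)\|_{L^2}
\le C'\big(|v_0|^{-\frac{1-\alpha}2}+h^{1-\alpha}\big),
\]
where $\tau_\alpha=C\alpha\min(\log|v_0|,2|\log h|)$, and its parameters
satisfy \eqref{eq:ODE}.
\end{corollary}

In \cite{AFS} it is further assumed that $|v_0|$ is large and $h$ is small,
and the equations \eqref{eq:ODE} are asserted only up to errors
\[
O\big(|v_0|^{-(1-\alpha)}+h^{2(1-\alpha)}+e^{-\xi|a_1-a_2|}\big).
\]
For our parameters these errors are zero.\footnote{The statement in
\cite{AFS} prints the phase as $\gamma_jt$. This is a misprint for
$\gamma_j$, as the equation for $\partial_t\gamma_j$ and the proof there
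show.}

The proof rests on three facts. By gauge invariance, the nonlinearity makes
$\|w\|_{L^2}$ grow at most at a bounded exponential rate
(Lemma \ref{lm:gauge}). Up to an error $O(h^2+e^{-\xi|a_1-a_2|})$, the sum
of the two solitons solves \eqref{eq:NLS} (Lemma \ref{lm:interaction} and
Proposition \ref{pr:residual}). The time integral of $e^{-\xi|a_1-a_2|}$ is
$O(|v_0|^{-1})$ (Lemma \ref{lm:time}).

\begin{remark}
Two assumptions of \cite{AFS} that we do not need are the stability
condition $\partial_\mu\|\eta_\mu\|_{L^2}^2>0$ and the bound
$|\wt a_1-\wt a_2|=O(|v_0|)$. For $\wt w=0$, estimate \eqref{eq:main}
replaces their $|v_0|^{-1/2}+h$ by $|v_0|^{-1}+h^2$. Our parameters differ
from theirs, and our $w$ need not be skew-orthogonal to the soliton
manifold. That property is a tool in their proof and is not part of their
theorem.
\end{remark}

Sections \ref{sec:sym} and \ref{sec:int} contain the two estimates on the
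nonlinearity. Section \ref{sec:motion} treats the classically moving
solitons, Section \ref{sec:fluct} contains the Gronwall estimate, and
Section \ref{sec:proof} concludes.

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the $L^2$
norm. The real inner product
$\la\phi,\chi\ra=\operatorname{Re}\int\phi\overline\chi$ also denotes the
pairing of $H^{-1}$ with $H^1$. Derivatives of $F$ and $f$ are taken over
$\bbR$, and $\|\nabla V\|_\infty$ is a supremum over space and time. In the
proofs, constants depend only on $N,f,V,\mu_1,\mu_2$. We fix a $\xi$ for
which (A4) holds for both orderings of $\mu_1,\mu_2$.

\section{Symmetries of the nonlinearity}\label{sec:sym}

The maps $T=T_{av\gamma}$ form a group. They are unitary on $L^2$, bounded
on $H^{\pm1}$, and map solitons to solitons of the same frequency.
Differentiating $F(T\phi)=F(\phi)$ in $\phi$ gives
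\begin{equation}\label{eq:cov}
f(T\phi)=Tf(\phi),\qquad f'(T\phi)T=Tf'(\phi).
\end{equation}
Differentiating $F(e^{i\gamma}\phi)=F(\phi)$ in $\gamma$ gives
\begin{equation}\label{eq:gauge}
\la f(\phi),i\phi\ra=0\qquad(\phi\in H^1).
\end{equation}

In this section and the next, $u_j=T_j\eta_{\mu_j}$, $j=1,2$, are arbitrary
solitons, with $T_j=T_{a_jv_j\gamma_j}$, and $u=u_1+u_2$.

\begin{lemma}\label{lm:gauge}
There is a constant $K_0$ such that, for $w\in H^1$ with $\|w\|\le1$,
\[
|\la f(u+w)-f(u),iw\ra|\le K_0\|w\|^2.
\]
\end{lemma}

\begin{proof}
Identity \eqref{eq:gauge} at $u+w$, and its derivative at $u$ in the
direction $w$, read
\[
\la f(u+w),iw\ra=-\la f(u+w),iu\ra,\qquad
\la f(u),iw\ra=-\la f'(u)w,iu\ra.
\]
Subtracting and using $\la f(u),iu\ra=0$, we obtain
\[
\la f(u+w)-f(u),iw\ra=-\la Q(u,w),iu\ra.
\]
By \eqref{eq:cov},
$\la Q(u,w),iu_j\ra=\la Q(T_j^{-1}u,T_j^{-1}w),i\eta_{\mu_j}\ra$. Since
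$T_j^{-1}u$ is a sum of two solitons of frequencies $\mu_1,\mu_2$, we may
apply (A5) with the fixed function $g=i\eta_{\mu_j}$. Summing over $j$
proves the lemma.
\end{proof}

\section{Interaction of two solitons}\label{sec:int}

\begin{lemma}\label{lm:interaction}
$\|f(u_1+u_2)-f(u_1)-f(u_2)\|\le Ce^{-\xi|a_1-a_2|}$.
\end{lemma}

\begin{proof}
We slide the second soliton to infinity. Write $a_2-a_1=d\,n$, with
$d\ge0$ and $|n|=1$. For $s\ge0$, set
\[
S_s=T_2T_{sn,0,0},\qquad z_s=S_s\eta_{\mu_2},\qquad
D(s)=f(u_1+z_s)-f(u_1)-f(z_s).
\]
Thus $z_s$ is a soliton whose center is at distance $d+s$ from $a_1$, and
we must bound $D(0)$.

The curve $z_s$ is $C^1$ in $H^1$, with
$\partial_sz_s=-S_s(n\cdot\nabla\eta_{\mu_2})$. Hence $D$ is $C^1$ in
$H^{-1}$, and by \eqref{eq:cov},
\[
D'(s)=-S_s\big(f'(\eta_{\mu_2}+S_s^{-1}u_1)-f'(\eta_{\mu_2})\big)
(n\cdot\nabla\eta_{\mu_2}).
\]
So \eqref{eq:A4a} with $X=\partial_x$ gives
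$\|D'(s)\|\le Ce^{-\xi(d+s)}$.

Next, $D(s)\to0$ in $L^1_{\rm loc}$ as $s\to\infty$. Indeed,
\eqref{eq:cov} and \eqref{eq:A4b} with $X=1$ give
$\|(f(u_1+z_s)-f(u_1))\,|u_1|\,\|_{L^1}\to0$, and $|u_1|$ is continuous and
positive. The remaining term $f(z_s)=S_sf(\eta_{\mu_2})$ is, up to a phase,
the $L^2$ function $(-\Delta+\mu_2)\eta_{\mu_2}$ translated to infinity.

Therefore, for every $\varphi\in C_c^\infty$,
\[
|\la D(0),\varphi\ra|\le\int_0^\infty|\la D'(s),\varphi\ra|\,ds
\le C\xi^{-1}e^{-\xi d}\|\varphi\|.\qedhere
\]
\end{proof}

\section{Classical motion of the solitons}\label{sec:motion}

From now on the parameters of $u_1,u_2$ are the solutions of
\eqref{eq:ODE}, so that $\psi=u+w$. By (A3), $u$ is continuous in $t$ with
values in $H^1$, and $C^1$ with values in $L^2$.

\begin{proposition}\label{pr:residual}
The sum $u=u_1+u_2$ satisfies
\begin{equation}\label{eq:u}
i\partial_tu=(-\Delta+V_h)u-f(u)+R,\qquad
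\|R\|\le C\big(h^2+e^{-\xi|a_1-a_2|}\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $y=x-a_j$ and $\theta=\gamma_j+\frac12v_j\cdot y$. Direct
differentiation, together with \eqref{eq:cov} and the equation for
$\eta_{\mu_j}$, gives
\begin{align*}
i\partial_tu_j&=\big(\tfrac12v_j\cdot\dot a_j-\dot\gamma_j
-\tfrac12\dot v_j\cdot y\big)u_j
-ie^{i\theta}\dot a_j\cdot\nabla\eta_{\mu_j}(y),\\
-\Delta u_j-f(u_j)&=\big(\tfrac14|v_j|^2-\mu_j\big)u_j
-ie^{i\theta}v_j\cdot\nabla\eta_{\mu_j}(y).
\end{align*}
By \eqref{eq:ODE}, the first line minus the second is
$(V_h(a_j,t)+\nabla V_h(a_j,t)\cdot y)u_j$. So the equation in
\eqref{eq:u} holds with
\begin{gather*}
R=f(u)-f(u_1)-f(u_2)-r_1u_1-r_2u_2,\\
r_j=V_h(x,t)-V_h(a_j,t)-\nabla V_h(a_j,t)\cdot(x-a_j).
\end{gather*}
Taylor's formula and (A6) give $|r_j|\le Ch^2|x-a_j|^2$, and so
$\|r_ju_j\|\le Ch^2$ by the decay of $\eta_{\mu_j}$.
Lemma \ref{lm:interaction} bounds the rest of $R$.
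\end{proof}

\begin{lemma}\label{lm:time}
If $8ht\|\nabla V\|_\infty\le|v_0|$, then
\[
\int_0^te^{-\xi|a_1(s)-a_2(s)|}\,ds\le\frac4{\xi|v_0|}.
\]
\end{lemma}

\begin{proof}
Let $b=(a_1-a_2)\cdot v_0/|v_0|$, so that $|b|\le|a_1-a_2|$. By
\eqref{eq:ODE}, $\dot b(0)=|v_0|$ and $|\ddot b|\le4h\|\nabla V\|_\infty$.
Hence $\dot b\ge|v_0|/2$ on $[0,t]$, and the integral is at most
$2|v_0|^{-1}\int_\bbR e^{-\xi|b|}\,db$.
\end{proof}

\section{Control of the fluctuation}\label{sec:fluct}

Put $\varepsilon=\|\wt w\|+h^2+|v_0|^{-1}$.

\begin{proposition}\label{pr:fluct}
There is a constant $C_2\ge1$ with the following property. If
$8ht\|\nabla V\|_\infty\le|v_0|$ and $\|w\|\le1$ on $[0,t]$, then
\[
\|w(t)\|\le C_2e^{(K_0+1)t}\varepsilon.
\]
\end{proposition}

\begin{proof}
Subtracting \eqref{eq:u} from \eqref{eq:NLS} gives
\[
i\partial_tw=(-\Delta+V_h)w-\big(f(u+w)-f(u)\big)-R.
\]
The function $w$ is continuous in $H^1$ and $C^1$ in $H^{-1}$, because $u$
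is, and so is $\psi$ by (A1) and \eqref{eq:NLS}. Thus $\|w\|^2$ is $C^1$,
with derivative $2\la i\partial_tw,iw\ra$. Since $V$ is real,
$\la(-\Delta+V_h)w,iw\ra=0$. Lemma \ref{lm:gauge} and
Proposition \ref{pr:residual} now give, on $[0,t]$,
\[
\tfrac12\partial_t\|w\|^2\le K_0\|w\|^2
+C\big(h^2+e^{-\xi|a_1-a_2|}\big)\|w\|.
\]
Apply Gronwall's inequality to $(\|w\|^2+\delta)^{1/2}$, let
$\delta\downarrow0$, and use Lemma \ref{lm:time}. The result is
\[
\|w(t)\|\le e^{K_0t}\Big(\|\wt w\|+Ch^2t+\frac{4C}{\xi|v_0|}\Big),
\]
and the claim follows from $t\le e^t$.
\end{proof}

\section{Proof of Theorem \ref{th:main} and Corollary \ref{co:AFS}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $K=\max(K_0+1,8\|\nabla V\|_\infty)$. Fix $t\ge0$ and put
$B=C_2e^{Kt}\varepsilon$.

Suppose first that $B<1$. Then $\|\wt w\|<1$, $h<1$ and
$Kt\le e^{Kt}<|v_0|$. In particular $8ht\|\nabla V\|_\infty\le|v_0|$. If
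$\|w\|$ reached the value $1$ at a first time $s\le t$,
Proposition \ref{pr:fluct} would give $1=\|w(s)\|\le B$, which is false.
So the proposition applies on $[0,t]$, and $\|w(t)\|\le B$.

Suppose now that $B\ge1$. By \eqref{eq:NLS} and \eqref{eq:gauge},
$\partial_t\|\psi\|^2=2\la i\partial_t\psi,i\psi\ra=0$. With
$M=2\|\eta_{\mu_1}\|+2\|\eta_{\mu_2}\|$, it follows that
\[
\|w(t)\|\le\|\psi(0)\|+\|u(t)\|\le\|\wt w\|+M\le(1+M)B.
\]
In both cases \eqref{eq:main} holds with $C_1=(1+M)C_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:AFS}]
Take $C=1/(2K)$. For $t<\tau_\alpha$ we have
$e^{Kt}\le\min(|v_0|^{\alpha/2},h^{-\alpha})$, where $|\log h|$ and
$h^{-\alpha}$ are read as $+\infty$ if $h=0$. Then \eqref{eq:main} gives
\[
\|w(t)\|\le C_1\big((1+\sqrt{C_0})\,|v_0|^{-\frac{1-\alpha}2}
+h^{2-\alpha}\big).
\]
Since $h^{2-\alpha}\le h^{1-\alpha}$, we may take
$C'=C_1(1+\sqrt{C_0})$. The equations \eqref{eq:ODE} hold by construction.
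\end{proof}

\end{document}
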